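\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\popt}{p^{\mathsf{opt}}}
\newcommand{\palg}{p^{\mathsf{Alg}}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}

\title{A Short Proof of the Pricing Query Upper Bound\\ for Multiplicative Revenue Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who observes only whether buyers accept posted prices wants to learn a nearly optimal price. For regular value distributions, the main theorem of Tang, Wang and Zhang (2026) gives a $(1-5\eps)$-approximation to the best price in $[\ell,r]$ that sells with probability at least $\gamma$. It uses $O(\gamma^{-1}\eps^{-2}L^4\log(1/\delta))$ pricing queries, where $L=\log(r/(\eps\ell))$ and $\delta$ is the failure probability.

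We give a short, self-contained proof of this guarantee through a different algorithm. Each round computes lower confidence bounds on a geometric ladder of prices and moves to the lowest price whose bound is nearly the best. One invariant shows that the bound on the revenue gap halves in every round. The argument needs no interval elimination and no test of sale probabilities. It also yields a $(1-\eps)$-approximation with $O(\gamma^{-1}\eps^{-2}L\log(L/\delta))$ queries, made in $O(\log(1/\eps))$ batches.
\end{abstract}

\section{Introduction}

How much must a seller learn about demand in order to price well? The question is well understood when the seller can see samples of the buyer's value \cite{DRY15,HMR15}. A seller who posts prices sees less, namely one purchase decision per buyer. Paes Leme, Sivan, Teng and Worah \cite{LSTW23} determined, up to logarithmic factors, how many such decisions are needed for an additive revenue guarantee. Tang, Wang and Zhang \cite{TWZ26} took up multiplicative guarantees.

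The model is as follows. Values are drawn from an unknown distribution $F$. A \emph{pricing query} at price $p$ draws a fresh value $v\sim F$ and reveals only whether $v\ge p$. Write
\[
q(p)=\Pr[v\ge p],\qquad \Rev(p)=p\,q(p),\qquad \Opt=\max_p\Rev(p).
\]
After querying adaptively, the seller must name a price whose revenue is at least $(1-\eps)\Opt$ with probability at least $1-\delta$.

\xhdr{Scale hints}
Pricing queries cannot determine the scale of $F$ on their own, so \cite{TWZ26} gives the seller one of two hints. A \emph{value-range hint} promises that the support lies in $[1,H]$. A \emph{one-sample hint} reveals one value $v_0\sim F$ in advance. For regular and monotone hazard rate (MHR) distributions, both hints lead to the same task: compete with the best price in a given interval $[\ell,r]$ among those that sell with probability at least $\gamma$. The main theorem of that paper, \cite[Theorem 3.1]{TWZ26}, solves this task.

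\subsection{Our Contributions}

We reprove the guarantee of that theorem with a simpler algorithm and a simpler analysis.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For regular distributions, $\widetilde O(\gamma^{-1}\eps^{-2})$ pricing queries suffice to earn a $1-\eps$ fraction of $\max\{\Rev(p):p\in[\ell,r],\ q(p)\ge\gamma\}$.
\end{theorem}

The original proof runs a ternary search. To discard part of the interval safely, it must estimate both test prices accurately from above and from below. This is too expensive at prices that rarely sell, so each step first tests a sale probability. The analysis then has three elimination cases and uses both unimodality and half-concavity of the revenue. Separate lemmas locate the test prices on a grid and bound the number of steps.

Our algorithm compares lower confidence bounds and always prefers the lower of two nearly tied prices. This keeps the search at or below the benchmark price, where sale probabilities are at least $\gamma$ automatically. The analysis then needs just \emph{one accurate estimate per round}. All other estimates only have to avoid overstating the revenue, which is cheap at every price. The only structural fact used is that $1/q$ is convex, and we include its short proof.

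The four upper bounds of \cite{TWZ26} for regular and MHR distributions follow quickly (Table~\ref{tab:results}). We do not reprove that paper's lower bounds or its results for general distributions. One of those lower bounds needs a restriction on $H$; see Remark~\ref{rem:lb}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Value-range hint (Theorem~\ref{thm:range}) & One-sample hint (Theorem~\ref{thm:sample})\\
\midrule
Regular & $\widetilde O(\min\{H,\eps^{-1}\}\cdot\eps^{-2})$ & $\widetilde O(\eps^{-3})$\\
MHR & $\widetilde O(\eps^{-2})$ & $\widetilde O(\eps^{-2})$\\
\bottomrule
\end{tabular}
\caption{Query bounds that follow from Theorem~\ref{thm:main}. The notation $\widetilde O$ hides logarithmic factors.}
\label{tab:results}
\end{table}

\subsection{Further Related Works}

\xhdr{Pricing query complexity}
For additive error, \cite{LSTW23} searches a list of intervals using a property called relative flatness. Singla and Wang \cite{SW24} introduced half-concavity and the ternary search that \cite{TWZ26} adapts. In an updated version of \cite{TWZ26}, Jin, Tang, Wang and Zhang \cite{JTWZ26} obtain the sharp one-sample bounds $\Theta(\eps^{-3}\log(1/\delta))$ for regular distributions and $\Theta(\eps^{-2}\log(1/\delta))$ for MHR distributions. Their algorithms are assembled from several modules, including a separate estimate of the optimal revenue. Their one-sample bounds are better than ours by logarithmic factors, which we do not try to remove.

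\xhdr{Geometric grids}
Probing at geometrically spaced distances is an established idea. It appears in blind search \cite{DRWW08}. Combined with geometrically increasing precision, it appears in concave thresholding bandits \cite{CMC20} and in noisy convex minimization on an interval \cite{CRTA26}. The last two works shrink an interval using two-sided estimates. We borrow this kind of grid and precision schedule, and lower confidence bounds are a standard tool. What we add is the rule of moving to the lowest nearly best price, and its one-sided analysis.

\xhdr{Regularity}
The description of regularity through convexity of $1/q$ is known; see Ewerhart \cite{Ewe13} and Schweizer and Szech \cite{SS19}.

\section{Preliminary}

\xhdr{Distribution classes}
As usual, values are nonnegative and the support of $F$ is an interval, with endpoints $\underline v\le\overline v\le\infty$. Below $\overline v$ the distribution has a density $f$, which is positive on $(\underline v,\overline v)$. We allow an atom at $\overline v$. Thus $q$ is nonincreasing, $q(0)=1$, and $q$ is continuous on the interval $I=\{p\ge0:q(p)>0\}$.

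\begin{definition}
The distribution $F$ is \emph{regular} if $\phi(v)=v-q(v)/f(v)$ is nondecreasing on $(\underline v,\overline v)$. It is \emph{MHR} if $h(v)=f(v)/q(v)$ is nondecreasing there. Every MHR distribution is regular.
\end{definition}

We use two known facts, both proved in Appendix~\ref{app:aux}. The second is needed only in Section~\ref{sec:hints}. There, as in \cite{TWZ26}, we assume that an optimal price $\popt$ exists, and we exclude the trivial case $\Opt=0$.

\begin{lemma}[see \cite{Ewe13,SS19}]\label{lem:convex}
If $F$ is regular, then $1/q$ is convex on $I$.
\end{lemma}

\begin{lemma}[\cite{HMS08}]\label{lem:mhr}
If $F$ is MHR, then $q(\popt)\ge1/e$.
\end{lemma}

\xhdr{Additional notations}
We write $\widehat q(x)$ for the fraction of sales in a batch of queries at price $x$. Logarithms are natural unless a base is shown.

\section{A Unified Algorithm for Regular and MHR}

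This section proves the main theorem.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,0.1]$, $\delta,\gamma\in(0,1]$ and $0<\ell\le r$, and put $L=\log(r/(\eps\ell))$. Algorithm~\ref{alg:ladder} always makes
\[
O\big(\gamma^{-1}\eps^{-2}\,L\log(L/\delta)\big)
\]
pricing queries, in at most $1+\log_2(1/\eps)$ batches. If $F$ is regular and $q(\ell)\ge\gamma$, then with probability at least $1-\delta$ its output $\palg\in[\ell,r]$ satisfies
\[
\Rev(\palg)\ \ge\ (1-\eps)\max_{p\in[\ell,r]:\,q(p)\ge\gamma}\Rev(p).
\]
\end{theorem}

Since $L\log(L/\delta)=O(L^2\log(1/\delta))$, this implies the guarantee of \cite[Theorem 3.1]{TWZ26}, which has approximation factor $1-5\eps$ and query bound $O(\gamma^{-1}\eps^{-2}L^4\log(1/\delta))$.\footnote{As usual, $\log(1/\delta)$ in these bounds is read as at least a constant. The case $\gamma=0$ allowed in \cite{TWZ26} makes the query bound infinite.}

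\xhdr{Algorithm overview}
The algorithm keeps a price $p$ and a parameter $\theta$, which bounds the relative revenue gap of $p$. A round probes the \emph{ladder}
\[
\Lambda(p,\theta)=\{(1-\theta)p+1.1^k\,\theta p\ :\ k=0,1,2,\dots\}.
\]
Its first rung is $p$, and the spacing of its rungs grows geometrically. Put $K=1+\log_{1.1}(r/(\eps\ell))$ and $\eta=\theta/80$. To \emph{score} a rung $x$, we make $n_\theta$ fresh queries at $x$ and compute $s(x)$, where
\begin{equation}\label{eq:score}
n_\theta=\big\lceil 3\gamma^{-1}\eta^{-2}\log(2K^2/\delta)\big\rceil,
\qquad
s(x)=x\cdot\max\{0,\ (1-\eta)\widehat q(x)-\eta\gamma\}.
\end{equation}
The score is a lower confidence bound on $\Rev(x)$. The algorithm moves to the lowest rung whose score is nearly the best, and then halves $\theta$.

\begin{algorithm}[ht]
\caption{\textsc{Ladder Search}}\label{alg:ladder}
\KwIn{Interval $[\ell,r]$ and parameters $\eps,\delta,\gamma$}
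$p\gets\ell$ and $\theta\gets1$\;
\While{$\theta\ge\eps$}{
  Score every $x\in S=\Lambda(p,\theta)\cap[\ell,r]$ by \eqref{eq:score}, and let $M=\max_{x\in S}s(x)$\;
  $p\gets\min\{x\in S:\ s(x)\ge(1-\theta/4)M\}$ and $\theta\gets\theta/2$\;
}
\KwOut{The price $\palg$ that received the largest score over all rounds}
\end{algorithm}

\subsection{Proving Theorem~\ref{thm:main}}

Let $p^*$ attain the maximum in the theorem, and let $R^*=\Rev(p^*)$. We need two ingredients. The first says that the last rung before $p^*$ closes most of the gap.

\begin{lemma}\label{lem:ladder}
Let $\theta\in(0,1]$ and $0<p\le p^*$, and suppose that $\Rev(p)\ge(1-\theta)R^*$. Then the largest $w\in\Lambda(p,\theta)$ with $w\le p^*$ satisfies $\Rev(w)\ge(1-\theta/5)R^*$.
\end{lemma}

\begin{proof}
Let $b=(1-\theta)p$. Then $\Rev(b)\ge b\,q(p)=(1-\theta)\Rev(p)\ge(1-2\theta)R^*$. The rung after $w$ is $w+0.1(w-b)$, and it exceeds $p^*$. Hence $p^*-w\le0.1(p^*-b)$, that is, $w=\lambda b+(1-\lambda)p^*$ with $0\le\lambda\le0.1$. By Lemma~\ref{lem:convex}, the function
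\[
G(x)=\frac{R^*}{q(x)}-x=\frac{R^*-\Rev(x)}{q(x)}
\]
is convex on $[0,p^*]$, and $G(p^*)=0$. Therefore
\[
R^*-\Rev(w)=q(w)G(w)\le q(w)\,\lambda\,G(b)\le\lambda\cdot2\theta R^*\cdot\frac{q(w)}{q(b)}\le\frac{\theta R^*}{5}.\qedhere
\]
\end{proof}

The second ingredient is a direct application of Bernstein's inequality, given in Appendix~\ref{app:score}.

\begin{claim}\label{clm:score}
Fix a price $x>0$ and $\theta\in(0,1]$. With probability at least $1-\delta/K^2$, both of the following hold:
\begin{enumerate}
\item[(a)] $s(x)\le\Rev(x)$;
\item[(b)] if $q(x)\ge\gamma$, then $s(x)\ge(1-\theta/20)\Rev(x)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first count the queries. There are at most $1+\log_2(1/\eps)\le K$ rounds. Rung $k$ is at least $1.1^k\eps\ell$, so each round scores at most $K$ prices. Since $\sum_\theta\theta^{-2}\le\frac43\eps^{-2}$ and $K=O(L)$, the total number of queries is at most
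\[
K\sum_\theta n_\theta=O\big(\gamma^{-1}\eps^{-2}L\log(L/\delta)\big).
\]

Each score uses fresh queries, so Claim~\ref{clm:score} applies to it conditionally on the past. By a union bound, with probability at least $1-\delta$ all scores satisfy (a) and (b). Assume that they do. By (a), $\Rev(\palg)$ is at least every score. We are done if some score exceeds $R^*$, so assume that none does.

We show that every round begins with
\begin{equation}\label{eq:inv}
p\le p^*\qquad\text{and}\qquad\Rev(p)\ge(1-\theta)R^*.
\end{equation}
This is trivial in the first round, where $p=\ell$ and $\theta=1$. Suppose that it holds in some round, and let $w$ be the rung from Lemma~\ref{lem:ladder}. Since $p\le w\le p^*$, we have $w\in S$ and $q(w)\ge q(p^*)\ge\gamma$. So (b) gives
\begin{equation}\label{eq:witness}
M\ \ge\ s(w)\ \ge\ (1-\theta/20)(1-\theta/5)R^*\ \ge\ (1-\theta/4)R^*\ \ge\ (1-\theta/4)M.
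\end{equation}
Thus $w$ is eligible to be the next price $p'$, and hence $p'\le w\le p^*$. Moreover, by (a) and \eqref{eq:witness},
\[
\Rev(p')\ \ge\ s(p')\ \ge\ (1-\theta/4)M\ \ge\ (1-\theta/4)^2R^*\ \ge\ (1-\theta/2)R^*.
\]
This is \eqref{eq:inv} for the next round.

The last round has $\theta<2\eps$, so \eqref{eq:witness} gives $\Rev(\palg)\ge M\ge(1-\eps)R^*$.
\end{proof}

\section{Upper Bounds for Regular and MHR}\label{sec:hints}

We now choose $\ell$, $r$ and $\gamma$ for each hint. The reductions are essentially those of \cite[Section 4]{TWZ26}, and we derive them from Lemma~\ref{lem:convex}. Throughout, $\eps\in(0,0.1]$ and $\delta\in(0,1)$.

\begin{lemma}\label{lem:chord}
If $F$ is regular, $0\le w\le x$ and $\Rev(x)>0$, then $\Rev(w)\ge(1-q(w))\Rev(x)$.
\end{lemma}

\begin{proof}
Convexity and $q(0)=1$ give $\frac1{q(w)}-1\le\frac wx\big(\frac1{q(x)}-1\big)\le\frac{w}{\Rev(x)}$. Multiply by $q(w)\Rev(x)$.
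\end{proof}

Let $\widetilde p=\popt$ if $q(\popt)\ge\eps$. Otherwise, by continuity, choose $\widetilde p<\popt$ with $q(\widetilde p)=\eps$. By Lemma~\ref{lem:chord}, in both cases
\[
q(\widetilde p)=\max\{\eps,q(\popt)\}\qquad\text{and}\qquad\Rev(\widetilde p)\ge(1-\eps)\Opt.
\]
So whenever $\widetilde p\in[\ell,r]$ and $\gamma\le q(\widetilde p)$, Theorem~\ref{thm:main} applies and yields revenue at least $(1-2\eps)\Opt$. We may always take $\gamma=\eps$. For MHR distributions, Lemma~\ref{lem:mhr} allows $\gamma=1/e$.

\subsection{Value-Range Hint}

\begin{theorem}\label{thm:range}
Let $F$ be supported in $[1,H]$, and put $L=\log(H/\eps)$. A price with revenue at least $(1-2\eps)\Opt$ can be found with probability at least $1-\delta$. This takes $O(\min\{H,\eps^{-1}\}\,\eps^{-2}L\log(L/\delta))$ queries if $F$ is regular, and $O(\eps^{-2}L\log(L/\delta))$ queries if $F$ is MHR.
\end{theorem}

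\begin{proof}
We have $\widetilde p\in[1,H]$ and $q(\popt)=\Opt/\popt\ge\Rev(1)/H=1/H$. Run Algorithm~\ref{alg:ladder} on $[1,H]$, with $\gamma=\max\{\eps,1/H\}$ in the regular case and $\gamma=1/e$ in the MHR case.
\end{proof}

\begin{remark}\label{rem:lb}
For fixed $\eps$ and $\delta$, the regular bound is $o(H)$. Hence the $\Omega(H/\eps^2)$ lower bound in \cite[Theorem 5.2]{TWZ26} cannot hold for all $H\ge10$ as stated. The distribution $F_+$ in its proof has $\phi=-H/(H-4)$ just below $H/2$ and $\phi=-H\eps$ just above. It is therefore regular only if $\eps\le1/(H-4)$.
\end{remark}

\subsection{One-Sample Hint}

\begin{theorem}\label{thm:sample}
Put $L=\log(1/(\eps\delta))$. Given one sample $v_0\sim F$, a price with revenue at least $(1-2\eps)\Opt$ can be found with probability at least $1-\delta$. This takes $O(\eps^{-3}L\log(L/\delta))$ queries if $F$ is regular, and $O(\eps^{-2}L\log(L/\delta))$ queries if $F$ is MHR.
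\end{theorem}

\begin{proof}
Take $\ell=\delta v_0/8$ and $r=4v_0/(\delta\eps)$. Since $q(x)\le\Opt/x$ for all $x>0$, and $\widetilde p\ge\Rev(\widetilde p)\ge\Opt/2$,
\[
\Pr[\widetilde p<\ell]\le q(8\widetilde p/\delta)\le\frac{\delta\,\Opt}{8\widetilde p}\le\frac\delta4.
\]
For $w=\delta\eps\widetilde p/4$, Lemma~\ref{lem:chord} gives
\[
\Pr[\widetilde p>r]=1-q(w)\le\frac{\Rev(w)}{\Rev(\widetilde p)}\le\frac{w}{\eps\widetilde p}=\frac\delta4.
\]
Run Algorithm~\ref{alg:ladder} on $[\ell,r]$ with failure parameter $\delta/2$, using $\gamma=\eps$ in the regular case and $\gamma=1/e$ in the MHR case. The query bounds follow from $r/(\eps\ell)=32/(\eps\delta)^2$.
\end{proof}

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Since $1/q$ is continuous on $I$, it suffices to find a supporting line at each interior point $w$. If $w\le\underline v$, the constant $1$ works. Otherwise let $c=\phi(w)<w$ and $\pi(x)=(x-c)q(x)$, so that $\pi(w)>0$. The function $\pi$ is absolutely continuous on compact subsets of $I$. Its derivative is $1$ below $\underline v$, and is $f(x)(c-\phi(x))$ almost everywhere on $(\underline v,\overline v)$. By regularity, $\pi$ is maximized at $w$. Thus $1/q(x)\ge(x-c)/\pi(w)$ on $I$, with equality at $x=w$.
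\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mhr}]
We may assume $\popt>\underline v$, since otherwise $q(\popt)=1$. Suppose that $h>1/\popt$ at some point of $(\underline v,\popt)$. As $h$ is nondecreasing, $\Rev'(x)=q(x)(1-xh(x))$ is then negative just below $\popt$, which contradicts optimality. So $q(\popt)=\exp\big(-\int_{\underline v}^{\popt}h\big)\ge1/e$.
\end{proof}

\begin{lemma}[Bernstein's inequality; see \cite{BLM13}]\label{lem:bernstein}
If $\widehat q$ is the mean of $n$ independent Bernoulli$(q)$ variables and $t>0$, then $\Pr[|\widehat q-q|\ge t]\le2\exp\big(-nt^2/(2q+2t/3)\big)$.
\end{lemma}

\section{Proof of Claim~\ref{clm:score}}\label{app:score}

Write $q=q(x)$ and $\widehat q=\widehat q(x)$, and apply Lemma~\ref{lem:bernstein} with $t=\eta(q+\gamma)$. Since $2q+2t/3\le3(q+\gamma)$, we have $|\widehat q-q|\le\eta(q+\gamma)$ except with probability at most $2\exp(-n_\theta\eta^2\gamma/3)\le\delta/K^2$. On this event,
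\[
(1-\eta)\widehat q-\eta\gamma\le(1-\eta^2)q\le q,
\]
which gives (a). If $q\ge\gamma$, then $\widehat q\ge(1-2\eta)q$, and so
\[
(1-\eta)\widehat q-\eta\gamma\ge(1-4\eta)q=(1-\theta/20)q,
\]
which gives (b). \qed

\end{document}
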